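\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newenvironment{enuma}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
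\DeclareMathOperator{\im}{Im}

\title[On the Alesker product without central symmetry]{On the Alesker product without central symmetry: Aleksandrov-Fenchel inequalities and the hard Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hard Lefschetz theorem and the Hodge-Riemann relations for the Alesker product of valuations are known for centrally symmetric reference bodies, and so is the Aleksandrov-Fenchel inequality for higher rank mixed volumes that Kotrbat\'y and Wannerer deduced from them. Here we treat arbitrary convex bodies. We prove sharp Aleksandrov-Fenchel inequalities for their higher rank mixed volumes, show that these are Gale dual to the classical ones, and deduce Minkowski and Brunn-Minkowski inequalities whose extremal bodies are simplices. We further prove that the hard Lefschetz theorem holds in all degrees for a generic smooth convex body, but that in each degree $1\leq k\leq n/2-1$ it fails for some smooth body of revolution.
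\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}

The space $\Val^\infty=\bigoplus_{k=0}^n\Val_k^\infty$ of smooth translation-invariant valuations on convex bodies in $\RR^n$ carries two multiplications. The convolution of A.~Bernig and J.H.G.~Fu \cite{BF} comes from Minkowski addition, the product of S.~Alesker \cite{Al:Product} from intersection. J.~Kotrbat\'y \cite{Ko} proposed that these algebras should satisfy the Hodge-Riemann relations of K\"ahler geometry. For the convolution this program is complete. The mixed hard Lefschetz theorem and Hodge-Riemann relations were proved in co-degree one by J.~Kotrbat\'y and T.~Wannerer \cite{KW} and in general by A.~Bernig, J.~Kotrbat\'y, and T.~Wannerer \cite{BKW}. They hold for all reference bodies of class $C^\infty_+$, that is, with smooth and positively curved boundary, and they contain the Aleksandrov-Fenchel inequality.

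For the product, the Lefschetz operator of a convex body $C$ is multiplication by
$$\psi_C(K)=nV(K,C[n-1]).$$
If $C$ is centrally symmetric, the Alesker-Fourier transform turns it into the Lefschetz operator for the convolution defined by the projection body of $C$, up to a factor \cite[Lemma 4.2]{KW}. The whole theory then carries over. Its geometric content is expressed by the \emph{higher rank mixed volumes} of \cite{KW}, which had appeared in translative integral geometry as mixed functionals \cite{Sch:Mixed}. Let $n=k_1+\cdots+k_l$ be a partition into positive integers and let $\calC_i$ be an $(n-k_i)$-tuple of convex bodies in $\RR^n$. Place $\calC_i$ in the $i$-th factor of $(\RR^n)^l$ and project to the quotient by the diagonal. The mixed volume of the resulting $n(l-1)$ bodies is denoted by $\tV(\calC_1,\dots,\calC_l)$. It was shown in \cite{KW} that $(n-1)$-tuples satisfy
\begin{equation}\label{eq:KW}
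\tV(\calA,-\calB,\calC_1,\dots,\calC_{n-2})^2\geq \tV(\calA,-\calA,\calC_1,\dots,\calC_{n-2})\,\tV(\calB,-\calB,\calC_1,\dots,\calC_{n-2})
\end{equation}
if the bodies in $\calB$ and in the $\calC_i$ are centrally symmetric. T.~Wannerer \cite{Wa} later removed the assumption on $\calB$.

The assumption on the reference bodies has remained. Without it the Fourier transform of $\psi_C$ is not even real-valued, and the theory of the convolution does not apply. In his work on the polytopal analogue of the product, Wannerer \cite{Wa} points out that the role of symmetry in \eqref{eq:KW} is unclear, that it may look unnecessary in the hard Lefschetz theorem, and that Hodge-Riemann relations for general reference bodies might exist. We answer these questions for convex bodies and smooth valuations.

\subsection{Main results}

Our first result is an Aleksandrov-Fenchel inequality, in the determinantal form of G.C.~Shephard \cite{Sh}, that assumes no symmetry. It also allows reference tuples of any length. Throughout, $n\geq2$, brackets indicate repeated arguments, and an expression with a negative multiplicity is zero. For $\alpha\in\ZZ^m$ we write $|\alpha|=\sum\alpha_i$ and $\alpha!=\prod\alpha_i!$.

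\begin{theorem}\label{thm:AF}
Let $2\leq d\leq n$ and let $n-d=k_1+\cdots+k_r$, $r\geq0$, be a partition into positive integers. Let $\calA_1,\dots,\calA_m$ be $(n-1)$-tuples and let $\calC_j$ be $(n-k_j)$-tuples of arbitrary convex bodies in $\RR^n$. For $|\alpha|=d$ put
$$v(\alpha)=\frac1{\alpha!}\,\tV(\calA_1[\alpha_1],\dots,\calA_m[\alpha_m],\calC_1,\dots,\calC_r).$$
Then for each $\gamma\in\ZZ^m_{\geq0}$ with $|\gamma|=d+2$, the $m\times m$ matrix $v_{ij}=v(\gamma-e_i-e_j)$ has at most one positive eigenvalue. In particular, $(-1)^m\det(v_{ij})\leq0$.
\end{theorem}

For $m=d=2$ and $\gamma=(2,2)$ this reads
\begin{equation}\label{eq:four}
4\,\tV(\calA,\calB,\calC_1,\dots,\calC_r)^2\geq\tV(\calA,\calA,\calC_1,\dots,\calC_r)\,\tV(\calB,\calB,\calC_1,\dots,\calC_r).
\end{equation}
The factor $4$ is optimal for every $n$ and every partition. Even for centrally symmetric $\calA$ and $\calB$, no smaller factor works in all dimensions (Example~\ref{ex:sharp}).

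For centrally symmetric bodies, the mixed volume of rank $n-1$ is a mixed volume of projection bodies. No such reduction was known to the authors of \cite{KW} in general. Gale duality provides one, in which the multiplicities are reversed.

\begin{theorem}\label{thm:Gale}
Let $\calA_1,\dots,\calA_m$ be $(n-1)$-tuples of polytopes in $\RR^n$. There exist positive integers $N_1,\dots,N_m$ with sum $N>n$, polytopes $Q_1,\dots,Q_m\subset\RR^{N-n}$, and $c>0$ such that
\begin{equation}\label{eq:Gale}
\frac1{\alpha!}\,\tV(\calA_1[\alpha_1],\dots,\calA_m[\alpha_m])=c\,V(Q_1[N_1-\alpha_1],\dots,Q_m[N_m-\alpha_m])
\end{equation}
for all $\alpha\in\ZZ^m$ with $|\alpha|=n$. Conversely, any polytopes $Q_1,\dots,Q_m$ whose sum has non-empty interior satisfy \eqref{eq:Gale} for suitable $n$, $N_i$, $\calA_i$, and $c$.
\end{theorem}

Thus Theorem~\ref{thm:AF} contains the classical Aleksandrov-Fenchel inequality in full generality. For two bodies it gives a complete system of inequalities. In the next statement, a body $A$ in an argument of $\tV$ stands for the tuple $(A[n-1])$, we abbreviate $\tV(A)=\tV(A,\dots,A)$, and $\#$ denotes Blaschke addition.

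\begin{theorem}\label{thm:two}
For convex bodies $A,B\subset\RR^n$ with non-empty interior put
$$c_k=\binom nk\tV(A[n-k],B[k]),\quad k=0,\dots,n.$$
\begin{enuma}
\item A sequence $c_0,\dots,c_n$ arises in this way if and only if it is positive and log-concave.
\item For $0<k<n$ we have
$$c_k\geq\tV(A)^{\frac{n-k}n}\tV(B)^{\frac kn},\qquad\text{and}\qquad \tV(A\#B)\geq\sum_{j=0}^n\tV(A)^{\frac{n-j}n}\tV(B)^{\frac jn}.$$
In each of these inequalities, equality holds if and only if $A$ and $-B$ are positively homothetic simplices.
\end{enuma}
\end{theorem}

It is natural to expect a Hodge theory behind these inequalities. The hard Lefschetz theorem does hold for a generic body, in all degrees. It does not hold for every body.

\begin{theorem}\label{thm:HL}
Let $1\leq k<n/2$. For a convex body $C\subset\RR^n$ of class $C^\infty_+$ consider the map
$$L_C\colon\Val_k^\infty\to\Val_{n-k}^\infty,\qquad \phi\mapsto\phi\cdot\psi_C^{\,n-2k}.$$
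\begin{enuma}
\item For every $C$, the kernel and the cokernel of $L_C$ have the same finite dimension.
\item The bodies $C$ for which $L_C$ is an isomorphism of topological vector spaces form an open and dense set in the $C^\infty$ topology of curvature functions.
\item If $n-2k\geq2$, there is a body of revolution $C$ for which $L_C$ is neither injective nor surjective.
\end{enuma}
\end{theorem}

An element of $\ker L_C$ is primitive and pairs to zero with every valuation. Hence item (c) rules out Hodge-Riemann relations for general smooth reference bodies, whatever involution is used to define the Hodge-Riemann form. We do not know whether exceptional bodies exist when $n=2k+1\geq5$.

With distinct reference bodies even the finiteness in (a) is lost. In degree one we determine how many non-symmetric bodies can be allowed.

\begin{theorem}\label{thm:mixed}
Let $n\geq3$. For convex bodies $C_1,\dots,C_{n-2}\subset\RR^n$ of class $C^\infty_+$ consider the map
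$$L\colon\Val_1^\infty\to\Val_{n-1}^\infty,\qquad\phi\mapsto\phi\cdot\psi_{C_1}\cdots\psi_{C_{n-2}}.$$
\begin{enuma}
\item If all but at most one of the bodies are centrally symmetric, then $L$ is an isomorphism of topological vector spaces.
\item If $n\geq4$, there are $C_1,C_2$ and Euclidean balls $C_3,\dots,C_{n-2}$ such that the cokernel of $L$ is infinite-dimensional and \eqref{eq:KW}, with $\calC_i=(C_i[n-1])$, fails for some centrally symmetric $\calA$ and $\calB$.
\end{enuma}
\end{theorem}

The inequalities rest on one identity. For a polytope $A$, all powers of $\psi_A$ are restrictions of mixed volumes with a single simplex of higher dimension (Proposition~\ref{prop:powers}). The counterexamples rest on the fact that the Fourier transform of $\psi_C$ is given by a complex-valued support function whose imaginary part can be prescribed freely on any cap smaller than a hemisphere (Lemma~\ref{lem:flex}).

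We close with the relation to other work. The reversal of multiplicities in \eqref{eq:Gale} is the defining feature of the dually Lorentzian polynomials of J.~Ross, H.~S\"u\ss, and T.~Wannerer \cite{RSW} and of the covolume polynomials of P.~Aluffi \cite{Alu}. G.~Li \cite{Li} proved that adjoint polynomials of polyhedral cones in the positive orthant are covolume polynomials by identifying them with toric multidegrees. This is a close algebraic relative of Theorem~\ref{thm:Gale}. Y.~Gao and T.~Yuan \cite{GY}, using mixed volumes, and L.~Setiabrata \cite{Se}, using toric multidegrees, proved that the flat arrangement polynomials of \cite{KMP} are log-concave. Under Gale duality these polynomials correspond to the sequence $(c_k)$ for a polytope $A$ and $B=-A$, and we claim no novelty for log-concavity in that case. The use of differential forms and ellipticity in the proof of Theorem~\ref{thm:HL}(a) follows \cite{BKW}.

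\section{Preliminaries}\label{sec:prelim}

\subsection{Convex geometry}
Our reference is Schneider's book \cite{Sch:BM}. A convex body is a non-empty compact convex set, and $h_K$ is the support function of $K$.

\subsubsection{Mixed volumes}
In $\RR^N$ we write $\MV=N!\,V$. We use the Aleksandrov-Fenchel inequality in the following equivalent form \cite[Lemma 2.9]{SvH}: for convex bodies $K_1,\dots,K_m$ and an $(N-2)$-tuple $\calQ$, the matrix $\big(\MV(K_i,K_j,\calQ)\big)$ has at most one positive eigenvalue. If $\iota\colon\RR^n\to\RR^N$ is linear and injective and $\pi\colon\RR^N\to\RR^{N-n}$ is linear with kernel $\iota\RR^n$, then by \cite[Theorem 5.3.1]{Sch:BM}
\begin{equation}\label{eq:proj}
\MV(\iota K[n],\calQ)=c\,\MV(\pi\calQ)\vol_n(K)
\end{equation}
for all $(N-n)$-tuples $\calQ$, where $c>0$ depends only on $\iota$ and $\pi$.

\subsubsection{Area measures}
Mixed area measures $S(\calA)$ are \emph{centered}, meaning that they annihilate linear functions. For polytopes they have finite support. Conversely, every centered non-negative measure with finite support equals $S(\calA)$ for a tuple of polytopes, which can be taken centrally symmetric if the measure is even. To see this, apply Minkowski's existence theorem in the span of the support and complete the tuple by segments spanning the orthogonal complement.

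If $C$ is of class $C^\infty_+$, then $S_{n-1}(C)$ has a smooth positive density $g_C$, the curvature function. Every smooth positive centered function on $S^{n-1}$ is the curvature function of such a body, unique up to translation \cite{CY}.

Functions on $S^{n-1}$ that play the role of support functions are identified with their $1$-homogeneous extensions. We write $D(f_1,\dots,f_{n-1})(u)$ for the mixed discriminant of their Hessians on $u^\perp$. On the open upper hemisphere, parametrized by the points $(y,1)$ with $y\in\RR^{n-1}$, this is a fixed smooth positive function times the mixed discriminant of the Hessians of $y\mapsto f_j(y,1)$.

\subsection{Valuation theory}

\subsubsection{Alesker product}
We need Alesker's construction \cite{Al:Product} also for non-smooth bodies. Let $\calV(\RR^n)$ be the span of the valuations $\nu_{\iota,Q}(K)=\vol_N(\iota K+Q)$, where $N$ is arbitrary, $\iota\colon\RR^n\to\RR^N$ is linear, and $Q\subset\RR^N$ is a convex body. Set
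$$\nu_{\iota,Q}\cdot\nu_{\iota',Q'}=\nu_{(\iota,\iota'),\,Q\times Q'}.$$
With the convention $\phi(\emptyset)=0$, Fubini's theorem gives
\begin{equation}\label{eq:Fubini}
(\phi\cdot\nu_{\iota,Q})(K)=\int_{\RR^N}\phi\big(K\cap\iota^{-1}(y-Q)\big)\,dy
\end{equation}
for every generator $\phi$. The right-hand side is linear in $\phi$, so the product extends to a well-defined commutative and associative product on $\calV(\RR^n)$. Pullback along a linear map is an algebra homomorphism. The space $\Val^\infty$ is spanned by the $\nu_{\mathrm{id},Q}$ with $Q$ of class $C^\infty_+$ (see \cite[Section 2]{BKW}), and on it we recover the Alesker product.

For an $(N-k)$-tuple $\calQ=(Q_1,\dots,Q_{N-k})$ in $\RR^N$ put
$$[\iota,\calQ](K)=\frac1{k!}\MV(\iota K[k],\calQ).$$
This is the coefficient of $t_1\cdots t_{N-k}$ in $\nu_{\iota,\sum t_jQ_j}$. Hence
\begin{equation}\label{eq:product}
[\iota,\calQ]\cdot[\iota',\calQ']=[(\iota,\iota'),(\calQ,\calQ')],
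\end{equation}
where $\calQ$ and $\calQ'$ are placed in the two factors of $\RR^N\times\RR^{N'}$.

For an $(n-k)$-tuple $\calC$ in $\RR^n$ let $\psi_\calC=\binom nkV(\,\cdot\,[k],\calC)$. Thus $\psi_\calC(K)=\int h_K\,dS(\calC)$ if $k=1$. By \eqref{eq:product} and \eqref{eq:proj}, as in \cite[Proposition 5.4]{KW},
\begin{equation}\label{eq:tV}
\psi_{\calC_1}\cdots\psi_{\calC_l}=c\,\tV(\calC_1,\dots,\calC_l)\vol_n,
\end{equation}
where $c>0$ depends only on the partition. The function $\tV$ is continuous, and it is positive if all bodies have non-empty interior \cite[Proposition 5.2]{KW}. Finally, the $n$-homogeneous part of $\phi\cdot\nu_{\mathrm{id},B}$ is $\phi(-B)\vol_n$, as one sees by taking a large ball $K$ in \eqref{eq:Fubini}. Therefore
\begin{equation}\label{eq:pairing}
\phi\cdot\psi_B=\phi(-B)\vol_n\quad\text{if $\phi$ is $(n-1)$-homogeneous}.
\end{equation}

\subsubsection{Bernig-Fu convolution}
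Let $\calH\subset C^\infty(S^{n-1})$ be the space of linear functions. The formulas
$$\mu_g(K)=\int_{S^{n-1}}h_K\,g\,du,\qquad\upsilon_f(K)=\int_{S^{n-1}}f\,dS_{n-1}(K)$$
define isomorphisms of topological vector spaces $\calH^\perp\to\Val_1^\infty$ and $C^\infty(S^{n-1})/\calH\to\Val^\infty_{n-1}$. Up to positive factors depending only on $n$,
\begin{equation}\label{eq:conv}
\upsilon_{f_1}*\cdots*\upsilon_{f_{n-1}}=\mu_{D(f_1,\dots,f_{n-1})},\qquad \upsilon_{f_0}*\cdots*\upsilon_{f_{n-1}}=\int_{S^{n-1}}f_0\,D(f_1,\dots,f_{n-1})\,du.
\end{equation}
For these facts see \cite[Section 3]{KW}.

In higher degrees we use differential forms. Consider smooth forms on $\RR^n\setminus\{0\}$ in $2n$ anticommuting symbols $d'x_a$, $d''x_a$, with the differentials $d'=\sum d'x_a\wedge\partial_a$ and $d''=\sum d''x_a\wedge\partial_a$. Let $E'$ be the contraction with $E'd'x_a=x_a$ and $E'd''x_a=0$, and define $E''$ symmetrically. Then $X=d''E'+E'd''$ is the derivation replacing $d'x_a$ by $d''x_a$, and $Y=d'E''+E''d'$ does the opposite.

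For $1\leq j\leq n-1$ let $Z^j$ be the space of $(j,j)$-forms $\tau$ with $(-j)$-homogeneous coefficients such that
$$E'\tau=E''\tau=d''\tau=0.$$
For $j=n-1$ we also require $\int_{S^{n-1}}\tau=0$, the integral being taken in the $d''$-variables. Note that $X\tau=0$ on $Z^j$. There are isomorphisms of topological vector spaces
\begin{equation}\label{eq:forms}
\Val^\infty_{n-j}\cong Z^j
\end{equation}
which take the convolution to the wedge product and $\upsilon_f$ to $d'd''f$. This is the description of valuations by the forms $*_1D\omega$ on the sphere bundle \cite{BB,BF}, see \cite[Sections 2.2, 2.3, and 3.3]{BKW}, pulled back by the radial projection.

\subsubsection{Alesker-Fourier transform}
For an $n$-dimensional space $W$, the Alesker-Fourier transform \cite{Al:Fourier} is a $GL(W)$-equivariant isomorphism $\Val^\infty(W)\to\Val^\infty(W^*)\otimes Dens(W)$ of topological vector spaces that takes the product to the convolution. For $W=\RR^n$ it gives maps $\FF\colon\Val_k^\infty\to\Val_{n-k}^\infty$. The Klain function of an even $\phi\in\Val^\infty_k$ assigns to a $k$-plane the factor by which the restriction of $\phi$ differs from $\vol_k$. On Klain functions, $\FF$ acts by passing to orthogonal complements. Real-valued odd valuations are mapped to purely imaginary ones \cite[Lemma 6.1]{Ko}.

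\section{Proof of Theorems~\ref{thm:AF} and \ref{thm:Gale}}

Let $\Sigma_N=\conv\{0,e_1,\dots,e_N\}$. Define $\lambda_k\in\calV(\RR^N)$ by $\lambda_k(K)=\MV(K[k],\Sigma_N[N-k])$ for $0\leq k\leq N$, and put $\lambda_k=0$ for $k>N$.

\begin{lemma}\label{lem:simplex}
For all $k\geq0$ we have $\lambda_1^k=\lambda_k$.
\end{lemma}

\begin{proof}
For $a>0$ put
$$\mathcal E_a(K)=\int_0^\infty a^{N+1}e^{-as}\vol_N(K+s\Sigma_N)\,ds=\sum_{k}\frac{a^k}{k!}\lambda_k(K).$$
For $y=(y_0,\dots,y_N)\in\RR^{N+1}$ consider
$$P_y=\{z\in\RR^N\colon -z_1-\cdots-z_N\leq y_0,\ z_1\leq y_1,\ \dots,\ z_N\leq y_N\}.$$
If $s=\sum y_j$ is negative, $P_y$ is empty. Otherwise $P_y=(y_1,\dots,y_N)-s\Sigma_N$. Let $\sigma_a$ be the measure $\prod_jae^{-ay_j}dy_j$ on $\RR^{N+1}$. Then
\begin{align*}
\mathcal E_a(K)&=\sigma_a\{y\colon K\cap P_y\neq\emptyset\},\\
(\mathcal E_a\cdot\mathcal E_b)(K)&=(\sigma_a\times\sigma_b)\{(y,y')\colon K\cap P_y\cap P_{y'}\neq\emptyset\},
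\end{align*}
the second line by \eqref{eq:Fubini}. Now $P_y\cap P_{y'}=P_{\min(y,y')}$, with the minimum taken coordinatewise. Since $e^{-at}e^{-bt}=e^{-(a+b)t}$, the image of $\sigma_a\times\sigma_b$ under the minimum is $\sigma_{a+b}$. Hence $\mathcal E_a\cdot\mathcal E_b=\mathcal E_{a+b}$. Comparing the coefficients of $a^kb$ gives $\lambda_k\cdot\lambda_1=\lambda_{k+1}$, and $\lambda_0=1$.
\end{proof}

\begin{proposition}\label{prop:powers}
Let $w_0,\dots,w_N\in\RR^n$ have sum zero. Put $\psi(K)=\sum_{j=0}^Nh_K(w_j)$ and $\iota x=-(\langle w_1,x\rangle,\dots,\langle w_N,x\rangle)$. Then
$$\frac{\psi^k}{k!}=\big[\iota,\Sigma_N[N-k]\big]\quad\text{for }0\leq k\leq N,$$
and $\psi^k=0$ for $k>N$.
\end{proposition}

\begin{proof}
Summing over the facets of $\Sigma_N$ we find $\lambda_1(L)=h_L(e_1+\cdots+e_N)+\sum_jh_L(-e_j)$. Hence $\psi(K)=\lambda_1(\iota K)$. Since pullback is multiplicative, the claim follows from Lemma~\ref{lem:simplex}.
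\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AF}]
By continuity we may assume that the $\calA_i$ consist of polytopes. Then
\begin{equation}\label{eq:w}
\psi_{\calA_i}(K)=\sum_{j=0}^{N_i}h_K(w_{ij}),\qquad\sum_{j=0}^{N_i}w_{ij}=0.
\end{equation}
Adding zero vectors, we may assume $N_i\geq d+2$. Let $\iota_i\colon\RR^n\to\RR^{N_i}$ be the maps from Proposition~\ref{prop:powers} and consider
$$\iota=(\iota_1,\dots,\iota_m,\mathrm{id},\dots,\mathrm{id})\colon\RR^n\to\RR^{N_1}\times\cdots\times\RR^{N_m}\times(\RR^n)^r.$$
Let $S_i$ be the simplex $\Sigma_{N_i}$ in the $i$-th factor, and place $\calC_1,\dots,\calC_r$ in the last $r$ factors. Let $K$ be the unit cube. By \eqref{eq:tV}, Proposition~\ref{prop:powers}, and \eqref{eq:product},
\begin{equation}\label{eq:master}
v(\alpha)=c\,\MV\big(\iota K[n],S_1[N_1-\alpha_1],\dots,S_m[N_m-\alpha_m],\calC_1,\dots,\calC_r\big)
\end{equation}
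with $c>0$ independent of $\alpha$. This remains true if some $\alpha_i$ is negative, for then the multiplicity of $S_i$ exceeds its dimension. Consequently $v_{ij}=c\,\MV(S_i,S_j,\calQ)$, where
$$\calQ=\big(\iota K[n],S_1[N_1-\gamma_1],\dots,S_m[N_m-\gamma_m],\calC_1,\dots,\calC_r\big).$$
The Aleksandrov-Fenchel inequality now gives the first claim. The second follows because a non-zero symmetric matrix with non-negative entries has a positive eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gale}]
Use \eqref{eq:w} with $N>n$ and take $r=0$. By Proposition~\ref{prop:powers}, \eqref{eq:master} holds for all $\alpha\in\ZZ^m$ with $|\alpha|=n$, whatever the size of the $N_i$. If $\iota$ is not injective, all $v(\alpha)$ vanish and we take $Q_i=\{0\}$. Otherwise choose $\pi\colon\RR^N\to\RR^{N-n}$ with kernel $\iota\RR^n$ and put $Q_i=\pi S_i$. Then \eqref{eq:Gale} follows from \eqref{eq:proj}. The images under $\pi$ of the standard basis vectors form a Gale transform of the vectors $w_{ij}$, $j\geq1$.

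Conversely, let $Q_1,\dots,Q_m\subset\RR^p$ be given. After translations, $Q_i=\conv\{0,q_{i1},\dots,q_{iN_i}\}$. Repeating points, we may assume that $n=N-p\geq2$. The linear map $\pi\colon\RR^N\to\RR^p$ that sends the standard basis to the $q_{ij}$ is onto, and $\pi S_i=Q_i$. Let $\iota$ be an isomorphism from $\RR^n$ onto $\ker\pi$. Write its coordinates as $-\langle w_{ij},\cdot\rangle$ and put $w_{i0}=-\sum_{j\geq1}w_{ij}$. By Section~\ref{sec:prelim} there are tuples of polytopes $\calA_i$ satisfying \eqref{eq:w}, and the first part of the proof applies.
\end{proof}

\begin{example}\label{ex:sharp}
Let $\mathrm{pr}$ be the projection of $\RR^n=\RR^2\times\RR^{n-2}$ onto the first factor and let $\psi_\pm(K)=\lambda_1(\pm\,\mathrm{pr}\,K)$. Let $\omega_1,\dots,\omega_{n-2}$ be the widths in the remaining coordinate directions. Then $\omega_j^2=0$, and any product of three factors $\psi_\pm$ vanishes. By \eqref{eq:pairing} in the plane,
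$$\psi_\pm^2\cdot\omega_1\cdots\omega_{n-2}=2\vol_n,\qquad\psi_+\cdot\psi_-\cdot\omega_1\cdots\omega_{n-2}=\vol_n.$$
A product of $k$ distinct $\omega_j$ equals $\psi_\calC$ for a tuple of $n-k$ segments. Hence \eqref{eq:four} is attained with non-zero sides for every partition.

Now let $n=2p+2$ and take the reference valuations $\psi_++\omega_j$ for $j\leq p$ and $\psi_-+\omega_j$ for $j>p$. Denote their product by $\Psi$. The even valuations $\psi_\calA=\sum_{j\leq p}\omega_j$ and $\psi_\calB=\sum_{j>p}\omega_j$ satisfy
$$\psi_\calA^2\cdot\Psi=\psi_\calB^2\cdot\Psi=2p(p-1)\vol_n,\qquad\psi_\calA\cdot\psi_\calB\cdot\Psi=p^2\vol_n.$$
So for centrally symmetric $\calA$ and $\calB$ the factor in \eqref{eq:four} is at least $4(1-1/p)^2$.
\end{example}

\section{Proof of Theorem~\ref{thm:two}}

\begin{lemma}\label{lem:chain}
Let $A,K\subset\RR^n$ be convex bodies with non-empty interior and define $a>0$ by $\psi_A^n=a^n\vol_n$. Then
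$$\psi_A(K)\geq\psi_A^{n-1}(K)^{\frac1{n-1}}\geq a\vol_n(K)^{\frac1n}.$$
\end{lemma}

\begin{proof}
By \eqref{eq:product} all three terms are continuous in $A$, so we may assume that $A$ is a polytope. By Proposition~\ref{prop:powers}, $\psi_A^k(K)=\MV(\iota K[k],\Sigma_N[N-k])$ with $\iota$ injective. For $k=0,\dots,n$ this sequence is positive and log-concave, and it starts with $1$. Hence $\psi_A^k(K)^{1/k}$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The $c_k$ are positive, and they are log-concave by Theorem~\ref{thm:AF} with $m=2$ and $d=n$. Conversely, let $r_1\geq\cdots\geq r_n>0$ and $\Lambda=\mathrm{diag}(r_1,\dots,r_n)$. There are positive dilates $A$ of $\Sigma_n$ and $B$ of $-\Lambda^{-1}\Sigma_n$ with $\psi_A(K)=\lambda_1(K)$ and $\psi_B(K)=\lambda_1(-\Lambda K)$. Apply \eqref{eq:master} and \eqref{eq:proj} with $\iota x=(x,-\Lambda x)$ and $\pi(x,y)=\Lambda x+y$. We obtain
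\begin{equation}\label{eq:Shephard}
c_k=c_0\,\MV(\Lambda\Sigma_n[k],\Sigma_n[n-k])=c_0\,r_1\cdots r_k,
\end{equation}
where the second equality is Shephard's formula for the mixed volumes of two coordinate simplices \cite{Sh}. Dilating both bodies adjusts $c_0$. This proves (a).

The first inequality in (b) follows from log-concavity. The second follows from the first, because $\psi_{A\#B}=\psi_A+\psi_B$ gives $\tV(A\#B)=\sum c_k$. In each of them equality holds if and only if $(c_k)$ is a geometric sequence. By \eqref{eq:Shephard} with $r_1=\cdots=r_n$ and affine invariance, this is the case if $A$ and $-B$ are positively homothetic simplices.

Suppose now that $(c_k)$ is geometric, and write $\psi_A^n=a^n\vol_n$ and $\psi_B^n=b^n\vol_n$ with $a,b>0$. Then $n\psi_A^{n-1}\cdot\psi_B=a^{n-1}b\vol_n$. By \eqref{eq:pairing} and Lemma~\ref{lem:chain}, applied to the pairs $(A,-B)$ and $(B,B)$,
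\begin{equation}\label{eq:chain}
a^{n-1}b=n\psi_A^{n-1}(-B)\geq na^{n-1}\vol_n(B)^{\frac{n-1}n}\geq a^{n-1}b.
\end{equation}
Hence equality holds throughout Lemma~\ref{lem:chain} for the pair $(B,B)$. Together with \eqref{eq:pairing} this gives
\begin{equation}\label{eq:asym}
\psi_B^{n-1}(-B)=b^n=n\,\psi_B^{n-1}(B).
\end{equation}

We claim that $B$ is a simplex. This also follows from the equality case of the higher-order Godbersen inequality \cite{FPS,FKMW}, but there is a short direct argument. By \eqref{eq:product} the valuation $\psi_B^{n-1}$ is monotone. By a theorem of P.~McMullen \cite{McM}, every monotone translation-invariant valuation of degree $n-1$ has the form $K\mapsto\int h_M\,dS_{n-1}(K)$ for a convex body $M$. Place the centroid of $M$ at the origin. Then $h_M(-u)\leq(\dim M)\,h_M(u)$ for all $u$, and if $\dim M=n$, equality means that $M$ is a pyramid over its face with outer normal $u$ \cite[\S34]{BoFe}. By \eqref{eq:asym}, $\dim M=n$ and equality holds for every $u$ in the support of $S_{n-1}(B)$. For each such $u$, the convex hull of this face and the origin has volume $\vol_n(M)/(n+1)$. These sets have disjoint interiors. So the support has at most $n+1$ points, and $B$ is a simplex.

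Exchanging the two bodies shows that $A$ is a simplex as well. By Lemma~\ref{lem:simplex} and affine invariance, $\psi_A^{n-1}=a^{n-1}\vol_n(A)^{-1/n}V(\,\cdot\,[n-1],A)$. The first inequality in \eqref{eq:chain} is therefore Minkowski's first inequality for $-B$ and $A$. As it is an equality, these bodies are positively homothetic.
\end{proof}

\section{The Alesker-Fourier transform in degree one}

For $g\in\calH^\perp$ consider the smooth $1$-homogeneous functions
$$T^+g(x)=\frac14\int_{S^{n-1}}|\langle x,v\rangle|\,g(v)\,dv,\qquad T^-g(x)=\int_{S^{n-1}}\langle x,v\rangle\log|\langle x,v\rangle|\,g(v)\,dv.$$
They depend only on the even and the odd part of $g$, respectively. At $u\in S^{n-1}$ the Hessian of $T^+g$ is
\begin{equation}\label{eq:Hess}
\frac12\int_{S^{n-1}\cap u^\perp}v\otimes v\,g(v)\,dv.
\end{equation}
It thus depends only on the values of $g$ on $u^\perp$. The operator $T^-$ behaves differently. We write $v=(v',v_n)$.

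\begin{lemma}\label{lem:approx}
Let $\rho>0$ and let $q\in C^\infty(\RR^{n-1})$ be real. There are real odd functions $g_j\in\calH^\perp$ supported in $\{|v_n|>\rho|v'|\}$ such that $T^-g_j(y,1)$, after adding affine functions, converges to $q(y)$ with all derivatives on $|y|\leq\rho$.
\end{lemma}

\begin{proof}
For real $\chi\in C_c^\infty(\RR^{n-1})$ there is a unique smooth odd function $g$, vanishing near the equator, such that the image of $v_ng(v)\,dv$ under $v\mapsto z=v'/v_n$ is $\chi(z)\,dz$. It is centered if $\int\chi=0$ and $\int z\chi=0$. In this case, up to an affine function,
$$T^-g(y,1)=\int\theta(\langle y,z\rangle)\chi(z)\,dz,\qquad\theta(t)=(1+t)\log|1+t|.$$
Take $\chi=\partial^\beta\chi_\varepsilon$, where $|\beta|\geq2$ and $\chi_\varepsilon$ is a mollifier supported in $|z|\leq\varepsilon$. Integrating by parts, we see that the integral converges to $(|\beta|-2)!\,y^\beta$ as $\varepsilon\to0$, with all derivatives on $|y|\leq\rho$. The claim follows since polynomials are dense.
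\end{proof}

For a general description of $\FF$ in terms of the classical Fourier transform see \cite{FW}. We derive directly what we need.

\begin{proposition}\label{prop:Fourier}
There is a real constant $a_n\neq0$ such that $T=T^++ia_nT^-$ satisfies $\FF\mu_g=\upsilon_{Tg}$ for all $g\in\calH^\perp$. In particular, $T\colon\calH^\perp\to C^\infty(S^{n-1})/\calH$ is an isomorphism of topological vector spaces, and $g$ is real if and only if $Tg(-x)=\overline{Tg(x)}$ modulo $\calH$.
\end{proposition}

\begin{proof}
For even $g$, the Klain function of $\mu_g$ at $\RR u$ and that of $\upsilon_{T^+g}$ at $u^\perp$ both equal $2T^+g(u)$.

Let $g$ be odd and $\gamma\in GL(n)$. The valuation $K\mapsto\mu_g(\gamma^{-1}K)$ is $\mu_{\tilde g}$, where $\tilde g\,dv$ is the image of $|\gamma^{-t}v|\,g(v)\,dv$ under $v\mapsto\gamma^{-t}v/|\gamma^{-t}v|$. Hence
$$T^-\tilde g(x)=\int\langle\gamma^{-1}x,v\rangle\big(\log|\langle\gamma^{-1}x,v\rangle|-\log|\gamma^{-t}v|\big)g(v)\,dv,$$
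which equals $T^-g(\gamma^{-1}x)$ modulo $\calH$. On $\Val^\infty_{n-1}(W^*)\otimes Dens(W)$, $W=\RR^n$, the element $\gamma$ acts by $\upsilon_f\mapsto\upsilon_{f\circ\gamma^{-1}}$. Thus $\mu_g\mapsto\FF^{-1}\upsilon_{T^-g}$ is a continuous $GL(n)$-equivariant endomorphism of the odd part of $\Val_1^\infty$. It acts by a scalar on the spherical harmonics of degree $3$. By Alesker's irreducibility theorem \cite{Al:Irr}, the odd part of $\Val_1^\infty$ has no non-trivial closed invariant subspace, so the endomorphism is this scalar. It is non-zero by Lemma~\ref{lem:approx}. It is purely imaginary because $\FF$ maps real odd valuations to imaginary ones. The last assertion follows from $T\bar g(x)=\overline{Tg(-x)}$.
\end{proof}

For $C$ of class $C^\infty_+$ we put $f_C=Tg_C$, so that $\FF\psi_C=\upsilon_{f_C}$. Let $\calU$ be the convex set of smooth $1$-homogeneous functions whose real part has a positive definite Hessian on $u^\perp$ for all $u\in S^{n-1}$. By \eqref{eq:Hess}, $f_C\in\calU$. Let $b_n>0$ be the constant with $T(2b_n)=|x|$.

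\begin{lemma}\label{lem:flex}
Let $\rho>0$ and let $q\in C^\infty(\RR^{n-1})$ be real. There is a body $C$ of class $C^\infty_+$ with $g_C\geq b_n$ such that, up to an affine function,
$$f_C(y,1)=\sqrt{1+|y|^2}+iq(y)\quad\text{for }|y|\leq\rho.$$
If $q$ is radial, $C$ can be chosen to be a body of revolution about the $x_n$-axis.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx} there are real odd $g_j\in\calH^\perp$, supported in $\Gamma=\{|v_n|>2\rho|v'|\}$, such that $Tg_j(y,1)=iq_j(y)$ up to affine functions, where $q_j$ is real and $q_j\to q$ smoothly on $|y|\leq2\rho$. Let $\chi$ be a real cutoff function equal to $1$ on $|y|\leq\rho$ and supported in $|y|<2\rho$. The odd $1$-homogeneous function with the values $i\chi(y)(q-q_j)(y)$ at $(y,1)$ tends to zero in $C^\infty(S^{n-1})$. By Proposition~\ref{prop:Fourier} it equals $T\tilde g_j$ modulo $\calH$, where $\tilde g_j$ is real and tends to zero. Fix $j$ with $|\tilde g_j|\leq b_n$, and choose a smooth even function $g^+\geq|g_j|$ supported in $\Gamma$.

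For $v\in\Gamma$ and $|y|\leq\rho$, the sign of $\langle(y,1),v\rangle$ does not depend on $y$. Hence $Tg^+(y,1)$ is affine on $|y|\leq\rho$. So $g_C=2b_n+g_j+\tilde g_j+g^+$ has the required properties. If $q$ is radial, we average $g_C$ over $O(n-1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:HL}}

In this section $m=n-2k$. By Proposition~\ref{prop:Fourier} and \eqref{eq:forms}, $L_C$ is conjugate to the map
$$\Lambda_f\colon Z^k\to Z^{n-k},\qquad\tau\mapsto(d'd''f)^m\wedge\tau,$$
with $f=f_C$.

\subsection{Generic bodies}

\begin{lemma}\label{lem:symbol}
Let $f\in\calU$, $u\in S^{n-1}$, and let $\xi\in u^\perp$ be real and non-zero. Let $\tau$ be a $(k,k)$-form at the point $u$ with $E'\tau=E''\tau=X\tau=0$. If
$$\Big(\sum\xi_a\,d''x_a\Big)\wedge\tau=0\quad\text{and}\quad(d'd''f)^m\wedge\tau=0,$$
then $\tau=0$.
\end{lemma}

\begin{proof}
We may assume $u=e_n$ and $\xi=e_1$. Then neither $\tau$ nor $d'd''f$ involves $d'x_n$ or $d''x_n$. The operators $X$ and $Y$ generate a finite-dimensional representation of $\mathfrak{sl}_2$ in which $\tau$ has weight zero. Hence $X\tau=0$ implies $Y\tau=0$, and so $d'x_1\wedge\tau=Y(d''x_1\wedge\tau)=0$. It follows that $\tau=d'x_1\wedge d''x_1\wedge\tau_0$, where $\tau_0$ is a form of degree $2k-2$ in the $2(n-2)$ symbols with indices $2,\dots,n-1$. The second hypothesis becomes
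$$\Omega^m\wedge\tau_0=0,\qquad\Omega=\sum_{a,b=2}^{n-1}\partial_a\partial_bf\,d'x_a\wedge d''x_b.$$
A complex symmetric matrix with positive definite real part is invertible, so $\Omega$ is a complex symplectic form. Since $m=(n-2)-(2k-2)$, the Lefschetz theorem of symplectic linear algebra gives $\tau_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HL}\textup{(a)} and \textup{(b)}]
Let $f\in\calU$. We regard the elements of $Z^j$ as sections of the vector bundle over $S^{n-1}$ defined by $E'\tau=E''\tau=X\tau=0$, and denote by $\overline Z^j$ the closure of $Z^j$ in $L^2$. Its smooth elements belong to $Z^j$. The map $\Lambda_f$ extends to a bounded operator $\overline\Lambda_f\colon\overline Z^k\to\overline Z^{n-k}$ that depends norm-continuously on $f$.

Let $J$ be a pseudodifferential operator of order $-1$ with principal symbol $|\xi|^{-1}\mathrm{id}$. By Lemma~\ref{lem:symbol}, the operator $\tau\mapsto(Jd''\tau,(d'd''f)^m\wedge\tau)$ of order zero has injective principal symbol, and hence a left parametrix. Thus there are an operator $P$ of order zero and a smoothing operator $S$ such that
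$$\tau=P\overline\Lambda_f\tau+S\tau,\qquad\tau\in\overline Z^k.$$
Consequently $\overline\Lambda_f$ has finite-dimensional kernel and closed range, and $\tau$ is smooth whenever $\overline\Lambda_f\tau$ is.

For $f=|x|$ the map $\Lambda_f$ is bijective by the hard Lefschetz theorem for the ball \cite{BB}. So $\overline\Lambda_{|x|}$ is injective with closed and dense range, and therefore invertible. The index of a semi-Fredholm operator is locally constant \cite[Theorem IV.5.17]{Ka} and $\calU$ is convex. Hence $\overline\Lambda_f$ is Fredholm of index zero for all $f\in\calU$. By the regularity statement, $\Lambda_f$ and $\overline\Lambda_f$ have the same kernel, and the natural map between their cokernels is injective. This map is surjective by density. This proves (a).

By (a) and the open mapping theorem, $L_C$ is an isomorphism if and only if $\overline\Lambda_{f_C}$ is invertible, which is an open condition. For $0\leq t\leq1$, the function $f_t=(1-t)f_C+t|x|$ belongs to the body with curvature function $(1-t)g_C+2tb_n$. The operators $\overline\Lambda_{f_t}$ depend polynomially on $t$, are Fredholm on a connected complex neighborhood of $[0,1]$, and are invertible at $t=1$. By the analytic Fredholm theorem they are invertible for all but finitely many $t\in[0,1]$. This proves (b).
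\end{proof}

\subsection{Bodies of revolution}

Write $x=(y,x_n)$ and $s=x_n/|y|$. To an $O(n-1)$-invariant $1$-homogeneous function $f$ we associate the functions $\Phi$ and $R$ on $\RR$ given by
$$f(y,x_n)=|y|\,\Phi(s),\qquad R=\Phi-s\Phi'.$$
At $|y|=1$, the numbers $\Phi''$ and $R$ are the second derivatives of $f$ in the direction $e_n$ and in a unit direction orthogonal to $y$ and $e_n$. For $f\in\calU$ they therefore have positive real part. Put $\kappa=(k+1)(m+k)/m>1$ and consider the equation
\begin{equation}\label{eq:ODEs}
(R^m\gamma')'=m(\kappa-1)R^{m-1}\Phi''\gamma,\qquad s\in\RR.
\end{equation}
For $s>0$ we also use the variable $r=1/s$. If $f(y,1)=F(|y|)$, then $R=F'(r)$. With $H(r)=r\gamma(1/r)$ and $w=(F')^m$, equation \eqref{eq:ODEs} becomes
\begin{equation}\label{eq:ODEr}
(wH')'=\kappa\,w'H/r.
\end{equation}

\begin{lemma}\label{lem:ODE}
Let $C$ be a body of revolution of class $C^\infty_+$ about the $x_n$-axis and let $f=f_C$. Suppose that \eqref{eq:ODEs} has a solution with $\gamma(0)=0$ such that $y\mapsto|y|^{-k}\gamma(1/|y|)$ extends smoothly to $y=0$ with a non-zero value. Then $\Lambda_f$ is not injective.
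\end{lemma}

\begin{proof}
Since $f(-x)=\overline{f(x)}$, we have $\Phi(-s)=\overline{\Phi(s)}$. So $\overline{\gamma(-s)}$ also solves \eqref{eq:ODEs}. It vanishes at $0$ and is therefore a multiple of $\gamma$. It follows that the $(-k)$-homogeneous function $\varphi(x)=|y|^{-k}\gamma(s)$ is smooth at both poles, and hence on $\RR^n\setminus\{0\}$.

Let $z_j=y_{2j-1}+iy_{2j}$ for $j=1,\dots,k$. Put $\Theta'=d'z_1\wedge\cdots\wedge d'z_k$ and $\vartheta'=E'\Theta'$, define $\Theta''$ and $\vartheta''$ in the same way, and set
$$\beta=\vartheta'\wedge\vartheta'',\qquad\omega=\varphi\beta,\qquad\tau=d'd''\omega.$$
Since $\vartheta'$ is decomposable at each point, $X\omega=0$. Also $E'\omega=0$, and Euler's identity gives $E'd'\omega=\omega$. Using $Xd'-d'X=d''$ we obtain
$$E'\tau=-E'd''d'\omega=-Xd'\omega+d''E'd'\omega=0.$$
Similarly $E''\tau=0$, and so $\tau\in Z^k$.

We compute $\tau$ on the hyperplane $x_n=1$, where $\varphi=G(r)$ with $r=|y|$ and $G=r^{-k-1}H$. From $d'\vartheta'=k\Theta'$ and $d'z_j\wedge\vartheta'=z_j\Theta'$ we get
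\begin{gather*}
d'\beta=(k+1)\,\Theta'\wedge\vartheta'',\qquad d''\beta=(-1)^{k-1}(k+1)\,\vartheta'\wedge\Theta'',\\
d'd''\beta=(-1)^{k-1}k(k+1)\,\Theta'\wedge\Theta''.
\end{gather*}
In particular $\tau\neq0$ at $y=0$. The group $U(k)$ preserves $f$ and multiplies $\tau$ by scalars. It therefore suffices to evaluate $\Lambda_f\tau$ at the non-zero points of the subspace $W=\{z_2=\cdots=z_k=0\}\subset\RR^{n-1}$, which has dimension $m+1$. There we have $\tau=\Xi\wedge\sigma$, where
\begin{align*}
\Xi&=d'z_2\wedge\cdots\wedge d'z_k\wedge d''z_2\wedge\cdots\wedge d''z_k,\\
\sigma&=z_1^2\,d'd''G+(k+1)z_1G'\,(d'z_1\wedge d''r+d'r\wedge d''z_1)+k(k+1)G\,d'z_1\wedge d''z_1.
\end{align*}
At a point of $W$, the Hessian of a radial function is block diagonal and is scalar on $W^\perp$. Moreover $\Xi\wedge\sum_{a=3}^{2k}d'y_a\wedge d''y_a=0$. Hence in $(d'd''f)^m\wedge\Xi\wedge\sigma$ we may restrict $d'd''f$ and $\sigma$ to $W$, where $(d'd''f)^m\wedge\sigma$ has top degree.

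View $\sigma$ as a symmetric matrix on $W$. The covector $dz_1$ is isotropic and has radial component $z_1/r$. So the radial diagonal entry of $\sigma$, and the sum of the other $m$ diagonal entries, are
$$z_1^2\Big(G''+\frac{2(k+1)}rG'+\frac{k(k+1)}{r^2}G\Big)\quad\text{and}\quad z_1^2\Big(\frac mrG'-\frac{k(k+1)}{r^2}G\Big).$$
The Hessian of $f$ has the radial eigenvalue $F''$, and its other eigenvalues are $F'/r$. Thus $(d'd''f)^m\wedge\sigma$ is proportional to the sum of the two expressions above with the weights $(F'/r)^m$ and $F''(F'/r)^{m-1}$. This sum equals
$$z_1^2\,r^{-m-k-1}\big((wH')'-\kappa\,w'H/r\big)=0.$$
A form in $Z^{n-k}$ is determined on $\{x_n>0\}$ by its restriction to $x_n=1$, so $\Lambda_f\tau=0$ there. Reflection in $x_n=0$ gives the same on $\{x_n<0\}$. By continuity, $\Lambda_f\tau=0$.
\end{proof}

To find such a body, we first choose the imaginary part of $f$ on a cap so that the solution regular at the pole vanishes on the boundary of the cap. We then add a large centrally symmetric Blaschke summand, which makes a zero at the boundary of the cap almost equivalent to a zero at the equator. A complex parameter absorbs all errors.

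\begin{proof}[Proof of Theorem~\ref{thm:HL}\textup{(c)}]
\emph{Step 1: the parameter.} Fix a real $\eta\in C_c^\infty((\frac12,2))$ with $\eta'(1)=1$. For $\zeta\in\mathbb C$ let $e_\zeta$ be the smooth $1$-homogeneous function with $e_\zeta(y,1)=\zeta\eta(|y|)$ and $e_\zeta(-x)=\overline{e_\zeta(x)}$. By Proposition~\ref{prop:Fourier}, $e_\zeta=Tg_\zeta$ modulo $\calH$, where $g_\zeta$ is real, $O(n-1)$-invariant, and real-linear in $\zeta$. Put $R_0=1/\sqrt2$. Since $m\geq2$, there is $p_0>0$ with $\arg(R_0+ip_0)=\pi/(2m)$. The function
$$I(\zeta)=(R_0+\zeta+ip_0)^{-m}+(R_0+\zeta-ip_0)^{-m}$$
then has an isolated zero at $0$. Choose $\delta>0$ so that the following hold for $|\zeta|\leq\delta$:
\begin{enumerate}[label=(\roman*)]
\item $|g_\zeta|\leq b_n/2$;
\item the functions $R$ and $\Phi''$ of $|x|+e_\zeta$ are non-zero with arguments in $[-\frac\pi{4m},\frac\pi{4m}]$;
\item $I$ is holomorphic and vanishes only at $0$.
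\end{enumerate}
Call a holomorphic function on the closed disc $|\zeta|\leq\delta$ \emph{good} if it has a zero, but none on the boundary. Non-zero multiples of good functions are good. By Rouch\'e's theorem, so are all holomorphic functions uniformly close to a good one.

\emph{Step 2: the cap.} For a bounded measurable real function $p$ that vanishes on $(0,\frac12)$, put
$$w(r)=\Big(\frac r{\sqrt{1+r^2}}+\zeta\eta'(r)+ip(r)\Big)^m.$$
For smooth $p$, and with $U=w(rH'-\kappa H)$, equation \eqref{eq:ODEr} is equivalent to the system
\begin{equation}\label{eq:system}
rH'=\kappa H+U/w,\qquad rU'=(1-\kappa)(\kappa wH+U).
\end{equation}
This system makes sense for all $p$. Its solutions depend continuously on $p$ in $L^1$, uniformly in $\zeta$, as long as $p$ stays bounded.

On $(0,\frac12)$, equation \eqref{eq:ODEr} reads $r^2(1+r^2)H''+mrH'-m\kappa H=0$. Its exponents at $0$ are $k+1$ and $-m-k$. So it has a solution $H=r^{k+1}G$ with $G$ analytic in $r^2$ and $G(0)=1$. Since $w'>0$ there, \eqref{eq:ODEr} shows that $H$ and $H'$ stay positive, and in particular $H(\frac12)>0$. Let $(H_\zeta,U_\zeta)$ be the continuation of this solution by \eqref{eq:system}. It is holomorphic in $\zeta$.

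Now let $r_1=1+2\varepsilon<2$, and take $p=M$ on $[\frac12,1]$, $p=p_0$ on $(1,1+\varepsilon]$, $p=-p_0$ on $(1+\varepsilon,r_1]$, and $p=0$ elsewhere. The solution of \eqref{eq:system} with the value $(0,1)$ at $r=1$ satisfies
$$H(r_1)=\int_1^{r_1}\frac{dr}{w}+O(\varepsilon^2)=\varepsilon I(\zeta)+O(\varepsilon^2)$$
uniformly in $\zeta$. Fix $\varepsilon$ so that this function of $\zeta$ is good.

On $[\frac12,1]$, the pair $(H_\zeta,(iM)^{-m}U_\zeta)$ solves \eqref{eq:system} with $w$ replaced by $(iM)^{-m}w$. As $M\to\infty$ it converges, uniformly in $\zeta$, to the solution for $w=1$ with the initial value $(H(\frac12),0)$. This solution is
$$H(\tfrac12)\,\big(1+\kappa(2r-1),\ \kappa(1-\kappa)(2r-1)\big).$$
Its second component is non-zero at $r=1$. Hence $(H_\zeta,U_\zeta)(1)$, divided by a constant depending only on $M$, converges uniformly to $(0,1)$. So $\zeta\mapsto H_\zeta(r_1)$ is good for large $M$. Fix such an $M$ and approximate $p$ in $L^1$. We obtain $p\in C_c^\infty((\frac12,r_1))$ for which $\zeta\mapsto H_\zeta(r_1)$ is good.

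\emph{Step 3: the equatorial zone.} Apply Lemma~\ref{lem:flex} with $\rho=3$ and $q(y)=\int_0^{|y|}p(r)\,dr$. It gives an $O(n-1)$-invariant curvature function $g\geq b_n$. Let $g_+$ be a smooth, even, $O(n-1)$-invariant function that is positive on $\{|v_n|>r_1|v'|\}$ and zero elsewhere. Put $s_1=1/r_1$. The hyperplane $x^\perp$ meets $\{g_+>0\}$ if and only if $|s|<s_1$. By \eqref{eq:Hess}, the functions $R_+$ and $\Phi_+''$ associated with $Tg_+$ are therefore positive for $|s|<s_1$ and zero otherwise.

For $N\geq0$ let $C$ be the body of revolution with curvature function $g+g_\zeta+Ng_+$, which is positive by (i). For $s\geq0$, the functions $R$ and $\Phi''$ of $f_C$ are holomorphic in $\zeta$. For $s\geq s_1$ they do not depend on $N$, and $\gamma_\zeta(s)=sH_\zeta(1/s)$ solves \eqref{eq:ODEs} there.

For large $N$, the arguments of $R$ and $\Phi''$ lie in $[-\frac\pi{4m},\frac\pi{4m}]$ on all of $[0,s_1]$. On $[\frac13,s_1]$ this follows from (ii), since $q$ is constant there. On $[0,\frac13]$ the terms $NR_+$ and $N\Phi''_+$ dominate. So $R^m$ and $R^{m-1}\Phi''$ have positive real part on $[0,s_1]$. Moreover, $\re(R^m)\geq2^{-1/2}(c+NR_+)^m$ with $c>0$ independent of $\zeta$ and $N$. By dominated convergence,
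$$\varepsilon_N=\sup_{|\zeta|\leq\delta}\int_0^{s_1}\frac{ds}{\re(R^m)}\longrightarrow0\qquad(N\to\infty).$$

Let $\gamma$ be the solution of \eqref{eq:ODEs} with $\gamma(0)=0$ and $\gamma'(0)=1$. Multiply the equation by $\bar\gamma$, integrate by parts, and use the Cauchy-Schwarz inequality. This gives
$$\re\big(R^m\gamma'\bar\gamma\big)(s_1)\geq\int_0^{s_1}\re(R^m)\,|\gamma'|^2\,ds\geq\frac{|\gamma(s_1)|^2}{\varepsilon_N},$$
and the integral is positive. Hence $t_N(\zeta)=\gamma(s_1)/(R^m\gamma')(s_1)$ is holomorphic and $|t_N|\leq\varepsilon_N$. It follows that
$$\gamma_\zeta(s_1)-t_N(\zeta)\,(R^m\gamma_\zeta')(s_1)$$
converges uniformly to the good function $s_1H_\zeta(r_1)$. For large $N$ it therefore vanishes at some $\zeta$. For these $N$ and $\zeta$, the solution $\gamma$ is a non-zero multiple of $\gamma_\zeta$ on $[s_1,\infty)$. By Lemma~\ref{lem:ODE}, $L_C$ is not injective. By (a), it is not surjective either.
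\end{proof}

\section{Proof of Theorem~\ref{thm:mixed}}

By Proposition~\ref{prop:Fourier} and \eqref{eq:conv}, the map $L$ is conjugate, up to a constant factor, to
$$P\colon C^\infty(S^{n-1})/\calH\to\calH^\perp,\qquad P\varphi=D(\varphi,f_{C_1},\dots,f_{C_{n-2}}).$$

\begin{proof}[Proof of Theorem~\ref{thm:mixed}\textup{(a)}]
Let $C_2,\dots,C_{n-2}$ be centrally symmetric. Put $\psi=\psi_{C_1}$ and $\Psi=\psi_{C_2}\cdots\psi_{C_{n-2}}$, and write $\check\phi(K)=\phi(-K)$. Suppose that $L\phi=0$. We may assume that $\phi$ is real.

Fix a hyperplane $W=u^\perp$. The restriction of $\mu_g$ to $W$ has the density
$$v\mapsto\int_{-\pi/2}^{\pi/2}g(v\cos t+u\sin t)\cos^{n-1}t\,dt.$$
So each $\psi_{C_i}$ restricts to $\psi_{C_i'}$ for a body $C_i'\subset W$ of class $C^\infty_+$, which is centrally symmetric for $i\geq2$. On the real valuations in $\Val_1^\infty(W)$ define a symmetric bilinear form by $Q(\phi_1,\phi_2)\vol_{n-1}=\check\phi_1\cdot\phi_2\cdot\Psi|_W$. By the Hodge-Riemann relations \cite[Theorem 1.2]{KW}, it is negative definite on a hyperplane. By \eqref{eq:tV}, it is positive at $\check\psi|_W$. Hence it is negative definite on the orthogonal complement of $\check\psi|_W$ (compare \cite{Wa}). This complement contains $\phi|_W$, because $L\phi=0$.

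The even valuation $\check\phi\cdot\phi\cdot\Psi$ has degree $n-1$, so it equals $\upsilon_F$ for an even function $F$. We have just shown that $2F(u)=Q(\phi|_W,\phi|_W)\leq0$, with equality only if $\phi|_W=0$. On the other hand $\upsilon_F\cdot\psi=0$, and \eqref{eq:pairing} gives $\int Fg_{C_1}\,du=0$. Thus $F=0$, and $\phi$ vanishes on every hyperplane. By the theorems of Klain and Schneider \cite[Section 6.4]{Sch:BM}, such a valuation has components only in the degrees $n-1$ and $n$. Hence $\phi=0$.

The kernel of $P$ on $C^\infty(S^{n-1})$ is therefore $\calH$. The real part of the principal symbol of $P$ is the mixed discriminant of $\xi\otimes\xi$ and positive definite matrices, so $P$ is elliptic. By \eqref{eq:conv} it is its own transpose. Its image is thus $\calH^\perp$, and the open mapping theorem finishes the proof.
\end{proof}

For item (b) we use a theorem of L.~H\"ormander \cite[Theorem 6.1.1]{Ho}. Let $P$ be a differential operator with smooth coefficients and principal symbol $p$ on an open set $O\subset\RR^d$. Suppose that at some point of $O\times\RR^d$ we have $p=0$ while the Poisson bracket $\{\re p,\im p\}$ is non-zero. Then there is $F\in C_c^\infty(O)$ for which $P\varphi=F$ has no solution in $O$.

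\begin{proof}[Proof of Theorem~\ref{thm:mixed}\textup{(b)}]
Put $d=n-1\geq3$ and $t=\sqrt{(d-1)(d-2)}$. Let $C_1$ and $C_2$ be given by Lemma~\ref{lem:flex} with $\rho=1$ and
$$q_1=\frac t2(y_1^2-y_2^2)+\frac16y_1^3,\qquad q_2=-\frac t2(y_1^2-y_2^2).$$
Let the other bodies be the ball with $f_C=|x|$. In the coordinates $y$, the principal symbol of $P$ is a positive multiple of
$$p(y,\xi)=d\cdot D(\xi\otimes\xi,A_1,\dots,A_{n-2}),$$
where $A_j$ is the Hessian of $f_{C_j}(y,1)$ and $D$ is the mixed discriminant. Up to terms of order $|y|^2$, the matrices $A_1$ and $A_2$ are diagonal and the others are the identity. Hence, up to such terms,
$$p(y,\xi)=\frac1{(d-1)(d-2)}\sum_{j,a,b\text{ distinct}}\xi_j^2\,(A_1)_{aa}(A_2)_{bb}.$$
Inserting $q_1$ and $q_2$ we obtain
\begin{equation}\label{eq:symbol}
p(0,\xi)=\xi_1^2+\xi_2^2-\sum_{j\geq3}\xi_j^2,\qquad\im p(y,\xi)=\frac{y_1}{d-1}\sum_{j\geq2}\xi_j^2+O(|y|^2|\xi|^2).
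\end{equation}

At $y=0$, $\xi=e_1+e_3$, we have $p=0$ and $|\{\re p,\im p\}|=2/(d-1)$. Near this point, the zero set of $p$ is a manifold of dimension $2d-2>d$ on which the bracket does not vanish. Its projection to the $y$-space is therefore infinite. So there are pairwise disjoint open sets $O_1,O_2,\dots$ to which H\"ormander's theorem applies. Let $F_j\in C_c^\infty(O_j)$ be the resulting functions. No non-trivial linear combination of them lies in the image of $P$, and their span meets $\calH^\perp$ in a space of infinite dimension. Hence the cokernel of $L$ is infinite-dimensional.

Finally, define a real symmetric bilinear form on the real even valuations in $\Val_1^\infty$ by $Q(\phi_1,\phi_2)\vol_n=\phi_1\cdot L\phi_2$. These valuations correspond to the real even functions $\varphi$ via $\FF\phi=\upsilon_\varphi$. By \eqref{eq:conv}, $Q(\phi,\phi)$ is a positive multiple of $\int\varphi P\varphi\,du$. By \eqref{eq:symbol}, $\re p(y,e_3)<0$ on a neighborhood of $0$. Take $\varphi(y,1)=\chi(y)\cos(\lambda y_3)$, with $\chi\neq0$ real, smooth, and supported in this neighborhood. Then the integral equals $c\lambda^2+O(\lambda)$ with $c>0$, and so it is positive for large $\lambda$. Two such functions with disjoint supports give a plane on which $Q$ is positive definite.

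Let $B$ be a ball and choose $\phi\neq0$ in this plane with $Q(\phi,\psi_B)=0$. For small $\varepsilon>0$ there is a centrally symmetric body $A$ with $\psi_A=\psi_B+\varepsilon\phi$. Since $Q(\psi_B,\psi_B)>0$,
$$Q(\psi_A,\psi_B)^2=Q(\psi_B,\psi_B)^2<Q(\psi_A,\psi_A)\,Q(\psi_B,\psi_B).$$
By \eqref{eq:tV}, the tuples $\calA=(A[n-1])$ and $\calB=(B[n-1])$ violate \eqref{eq:KW}.
\end{proof}

\end{document}
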